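\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kf}{\mathbb{K}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\nh}{\hat{\mathfrak{n}}}
\newcommand{\bh}{\hat{\mathfrak{b}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\grdim}{grdim}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

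\begin{document}

\title{Which quantum enveloping algebras have 2-categorical affine symmetries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple Lie algebras $\g$ for which the right-multiplication 2-representation of $U_q^+(\g)$ extends to a 2-representation of $U_q^+(\gh)$ in which $E_0$ is a nonzero functor of weight $-\theta$. Qunell constructed such an extension in type $A_n$ and expected one in every type. We construct an extension for each cominuscule vertex, which covers all types except $E_8$, $F_4$ and $G_2$. We prove that in these three types there is no extension. We also classify the actions in which $E_0$ is a polynomial in the $q$-boson operators $E_i^*$, and we categorify the cominuscule prefundamental representations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We decide in every simple type whether the categorified right multiplication of $U_q^+(\g)$ extends to the affine algebra $U_q^+(\gh)$. Let $\He=\bigoplus_\alpha\He_\alpha$ be the category of left-bounded, locally finite-dimensional graded projective modules over the KLR algebras of $\g$, and let $\theta$ be the highest root. By an \emph{affine extension} we mean a 2-representation of $U_q^+(\gh)$ on $\He$ that restricts to right multiplication and in which $E_0$ maps $\He_\alpha$ to $\He_{\alpha-\theta}$. A vertex $r$ is \emph{cominuscule} if $\alpha_r$ has coefficient $1$ in $\theta$.

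\begin{thm}\label{thm:main}
An affine extension with $E_0\neq0$ exists if and only if $\g$ is not of type $E_8$, $F_4$ or $G_2$. More precisely:
\begin{enumerate}
\item Each cominuscule vertex gives an affine extension in which $E_0$ is restriction along a standard module for $\theta$.
\item In types $E_8$, $F_4$ and $G_2$, every affine extension has $E_0=0$.
\end{enumerate}
\end{thm}

Part (2) assumes nothing about the form of $E_0$ or of the natural transformations, and it imposes no finite generation. Both parts hold in every characteristic.

The proof has two other consequences. A nonzero polynomial of weight $-\theta$ in the $q$-boson operators $E_i^*$ satisfies the Serre relations of $E_0$ exactly when it is a multiple of one of the operators obtained from part (1). Also, a quotient of each of our 2-representations categorifies the dual of a prefundamental representation.

\subsection{Affine quantum groups}
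The problem comes from Qunell \cite{Q}, who constructed an affine extension in type $A_n$ modelled on Jimbo's evaluation homomorphism. He attributes the case $A_1$ to Rouquier. His extension is the one attached here to an end vertex of the Dynkin diagram. He also found decategorified actions in types $D_4$ and $C_2$ and at inner vertices of $A_3$ and $A_4$, and he stated the expectation that the 2-representation exists in all simple types. Theorem \ref{thm:main} confirms this in types $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$, treats all vertices in type $A_n$, and disproves it in the other three types. In the last remark of \cite{Q} it is suggested that a nested $q$-bracket of the $E_i^*$ can serve as $E_0$ only if it begins at a cominuscule vertex. Theorem \ref{thm:boson} addresses this by classifying all solutions that are polynomials in the $E_i^*$.

The prefundamental representations of $U_q(\bh)$ were introduced by Hernandez and Jimbo \cite{HJ}. Jang, Kwon and Park \cite{JKP1,JKP2} realized the cominuscule ones on unipotent quantum coordinate rings, and observed that their modules are in general not simple at other vertices. So the role of cominuscule vertices was already visible for these particular 1-representations. The categorification of prefundamental representations is posed as a problem in \cite[Section 6]{Q}.

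\subsection{Techniques}
As in \cite{Q}, the functor $E_0$ and the nil Hecke action on its powers come from the standard modules of Brundan, Kleshchev and McNamara \cite{BKM}. We take $T_{0i}$ to be the projection onto the top layer of a Mackey filtration, and we define $T_{i0}$ by the quadratic relation. The remaining relations follow by cancelling epimorphisms. This is dual to the cancellation of monomorphisms in \cite[Subsection 3.6]{Q}, and it avoids explicit bases.

The nonexistence proof compares two constraints on the $\ell$-weight of $1\in U_q^+(\g)$, each component of which has at most one zero and one pole. If $\g$ has no cominuscule vertex, we show that the zero and the pole of each component differ by a power of $q$. This uses Negu\c{t}'s character formula \cite{N1,N2}, the symmetry $q\leftrightarrow q^{-1}$ of the Serre relations (compare \cite{P}), and a quantum form of Mathieu's twisted localization \cite{Ma}. We then show that this is impossible for a nonzero functor $E_0$. The reason is that intertwiners force polynomial relations among the dots, and cyclotomic KLR algebras limit how strong such relations can be.

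The second step uses the categorical structure. We do not decide whether there is a nonzero \emph{operator} $E_0$ in types $E_8$, $F_4$ and $G_2$. We prove that such an operator is neither induced by an affine extension nor a polynomial in the $E_i^*$.

\subsection{Organization}
Section \ref{sec:background} fixes notation and collects some lemmas on KLR algebras. Section \ref{sec:comin} proves Theorem \ref{thm:main}(1). Section \ref{sec:loop} studies the decategorified problem. Section \ref{sec:other} proves Theorem \ref{thm:main}(2). Section \ref{sec:prefund} contains the applications to $q$-boson operators and prefundamental representations.

\section{Background}\label{sec:background}

\subsection{Quantum groups}
Type $A_1$ is settled in \cite[Section 4]{Q}, so we assume that $\g$ has rank at least $2$. Let $I$ be its vertex set, and let $\hat I=I\sqcup\{0\}$ be that of the untwisted affine algebra $\gh$, with $\alpha_0=\delta-\theta$. Short roots have squared length $2$. We put
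\[d_i=(\alpha_i,\alpha_i)/2,\qquad d=d_0=\max_i d_i,\qquad C_{ij}=(\alpha_i,\alpha_j)/d_i,\qquad q_i=q^{d_i},\]
and write $[m]_i$ for the quantum integers in $q_i$. The coefficient of $\alpha_i$ in $\gamma$ is $[\gamma]_i$, and $|\gamma|=\sum_i[\gamma]_i$ is the height, which may be negative.

The types without a cominuscule vertex are $E_8$, $F_4$ and $G_2$. In these types an integral coweight $\mu$ with $|\mu(\alpha)|\leq1$ for all roots $\alpha$ is zero. To see this, evaluate its dominant conjugate on $\theta$.

Let $\g=\mathfrak b^-\oplus\n$ as usual, and let $\g_\gamma$ be the weight spaces of $\g$. The positive part of $\gh$ is $\nh=\n\oplus t\g[t]$, with Chevalley generators $e_i$ for $i\in\hat I$. For a word $\omega=\omega_1\cdots\omega_m$ in $\hat I$, put $e_\omega=e_{\omega_1}\cdots e_{\omega_m}$. For $\gamma\in\Z[I]$, the PBW theorem gives
\begin{equation}\label{eq:pbw}
U(\nh)_{\delta+\gamma}=\bigoplus_{\gamma'}(\g_{\gamma'}t)\,U(\n)_{\gamma-\gamma'},\qquad
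\big(U(\nh)/U(\nh)\n\big)_{\delta+\gamma}\simeq\g_\gamma t.
\end{equation}
On the quotient, left multiplication by $e_i$ for $i\in I$ is $\operatorname{ad}e_i$.

For each $j\in I$ we fix a word $\nu_j$ of weight $\delta-\alpha_j$ such that $e_{\nu_j}$ has nonzero image in $\g_{-\alpha_j}t$. It ends in $0$. The images of the words $j\nu_j$ form a basis of $\g_0t$, and the image of $jj\nu_j$ spans $\g_{\alpha_j}t$.

The $\Q[q]_{(q-1)}$-subalgebra of $U_q^+(\gh)$ generated by the $E_i$ specializes to $U(\nh)$ at $q=1$. So elements of it that span a weight space at $q=1$ also span that weight space for generic $q$. We call this \emph{specialization}.

\subsection{KLR algebras}
Let $\kf$ be an algebraically closed field. Put $Q_{ii}=0$, put $Q_{ij}=1$ if $C_{ij}=0$, and put
\[Q_{ij}(u,v)=\varepsilon_{ij}(u^{-C_{ij}}-v^{-C_{ji}})\quad\text{if }C_{ij}<0,\]
where $\varepsilon_{ij}=-\varepsilon_{ji}$ are arbitrary signs. This includes the polynomials used in \cite{Q}. The affine diagrams of $E_8$, $F_4$ and $G_2$ are trees, so in these types every homogeneous choice of KLR parameters reduces to this one by rescaling generators.

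For $\gamma\in\N[\hat I]$, let $H_\gamma$ be the KLR algebra \cite{KL1,KL2,R}. Its generators are the idempotents $1_\omega$ for words $\omega$ of weight $\gamma$, the dots $x_a$ and the crossings $\tau_a$, with relations as in \cite[Section 2]{BKM}. In particular $\tau_a^21_\omega=Q_{\omega_a\omega_{a+1}}(x_a,x_{a+1})1_\omega$. The degree of $x_a1_\omega$ is $2d_{\omega_a}$, and that of $\tau_a1_\omega$ is $-(\alpha_{\omega_a},\alpha_{\omega_{a+1}})$. We write $1_{*\omega}$ and $1_{\omega*}$ for the sums of the idempotents of the words that end and begin with $\omega$, respectively. The induction product is $\circ$, and $P_i=H_{\alpha_i}$. We also use the elements of degree $2d$ given by
\[\pi_a=\sum_\omega x_a^{d/d_{\omega_a}}1_\omega.\]

All modules are graded. A \emph{word of} a module is a word whose idempotent acts nontrivially. Simple modules are finite-dimensional, and the words of a module are those of its simple subquotients. We use the following known facts.
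\begin{enumerate}
\item[(K1)] For a finite-dimensional $H_\gamma$-module $S$, the dimensions of the word spaces define a linear form $\chi_S$ on $U(\nh)_\gamma$, whose value on $e_\omega$ is the dimension of the $\omega$-word space \cite{KL1,KL2}.
\item[(K2)] Let $\varphi_a1_\omega$ be $(\tau_ax_a-x_a\tau_a)1_\omega$ if $\omega_a=\omega_{a+1}$, and $\tau_a1_\omega$ otherwise. These \emph{intertwiners} satisfy the braid relations and permute the dots. The square $\varphi_a^21_\omega$ is $1_\omega$ in the first case and $Q_{\omega_a\omega_{a+1}}(x_a,x_{a+1})1_\omega$ in the second. The intertwiner exchanging two blocks of strands gives natural homomorphisms $X\circ X'\to X'\circ X$ \cite[Section 1.3]{KKK}.
\item[(K3)] Suppose $H_\gamma$ has a nonzero module whose words all end in $0$ and which is killed by the $p$-th power of the last dot. Then $p\Lambda_0-\gamma$ is a weight of the simple $\gh$-module of highest weight $p\Lambda_0$ \cite{LV,KK}. Hence $(\gamma,\gamma)\leq2p(\Lambda_0,\gamma)$ by \cite[Proposition 11.4]{Kac}. For $\gamma=k(\delta-\alpha_j)$, this gives $k\leq pd/d_j$.
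\end{enumerate}

\begin{lem}\label{lem:swap}
Let $S$ be an $H_\gamma$-module.
\begin{enumerate}
\item If $\omega''\omega'\omega$ is not a word of $S$, then $\prod_{a,b}(\pi_a-\pi_b)$ kills the $\omega''\omega\omega'$-word space. Here $a$ and $b$ run over the positions of the blocks $\omega$ and $\omega'$.
\item Suppose $[\gamma]_i=1$, and that all words of $S$ end in $i$ or all begin with $i$. Then each $\pi_a-\pi_b$ is a nilpotent operator on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), exchange the two blocks and exchange them back using intertwiners. The result acts by zero. It is also the product of the $Q(x_a,x_b)$ over the pairs with distinct labels, and each such factor divides $\pi_a-\pi_b$.

For (2), suppose the words end in $i$. For each position $a$ other than the last, (1) shows that $\prod_{b>a}(\pi_a-\pi_b)$ acts by zero. The claim follows by descending induction on $a$. The other case is symmetric.
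\end{proof}

\begin{lem}\label{lem:generic}
The two-sided ideal generated by a nonzero idempotent of $H_\gamma$ contains a power of the central element $\mathfrak d=\prod_{a\neq b}(\pi_a-\pi_b)$.
\end{lem}
\begin{proof}
The algebra $H_\gamma$ acts faithfully on $\mathrm{Pol}=\bigoplus_\omega\kf[x_1,\dots,x_{|\gamma|}]1_\omega$, and its center is the domain $\mathrm{Pol}^{S_{|\gamma|}}$ \cite{KL1,R}. The formulas for this action show that $H_\gamma[\mathfrak d^{-1}]=\mathrm{Pol}[\mathfrak d^{-1}]\rtimes S_{|\gamma|}$. The group acts freely where $\mathfrak d\neq0$, so this is a matrix algebra over its center. A nonzero idempotent in a matrix algebra over a domain has constant positive rank, so it generates the unit ideal.
\end{proof}

For $\gamma\in\N[I]$, let $\bar H_\gamma$ be the quotient of $H_{\delta+\gamma}$ by the ideal generated by the $1_{*i}$ with $i\in I$. Its modules are those whose words all end in $0$.

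\begin{lem}\label{lem:words}
Let $S$ be a nonzero $\bar H_\gamma$-module.
\begin{enumerate}
\item If $\gamma=0$, then some $j\nu_j$ is a word of $S$, and no word of $S$ begins with $ii$ for any $i\in I$.
\item If $\gamma=\alpha_j$, then $jj\nu_j$ is a word of $S$.
\item If $\gamma\neq0$, then $\gamma$ is a root. If $\gamma-\alpha_i$ is also a root, then some word of $S$ begins with $i$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $S$ is simple. By \eqref{eq:pbw}, $\chi_S$ is a nonzero form on $\g_\gamma t$. The claims follow from the choice of $\nu_j$, from $\g_{-2\alpha_i}=0$, and from $[e_i,\g_{\gamma-\alpha_i}]=\g_\gamma$.
\end{proof}

\subsection{2-representations}
For $\alpha\in\N[I]$, let $\He_\alpha$ be the category of left-bounded, locally finite-dimensional graded projective left $H_\alpha$-modules. Put $\He_\alpha=0$ for other $\alpha\in\Z[I]$, and let $\one=\kf\in\He_0$. Each object is a locally finite direct sum of shifts of finitely many indecomposables. The topological Grothendieck group is free over $\Z((q))$ on these, and $\Q((q))\otimes K_0(\He)\simeq\Q((q))\otimes U_q^+(\g)$. See \cite{NV} and \cite[Subsection 3.1]{Q}.

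A 2-representation of $U_q^+(\gh)$ consists of graded $\kf$-linear functors $E_i$ for $i\in\hat I$, together with natural transformations $X_i\colon E_i\to E_i$ and $T_{ij}\colon E_iE_j\to E_jE_i$ that have the degrees and satisfy the relations of dots and crossings. We put $E_\omega=E_{\omega_m}\cdots E_{\omega_1}$, so that the first letter acts first. Then $H_\gamma$ acts on the right of the sum of the $E_\omega$ over the words of weight $\gamma$.

\begin{defn}
An \emph{affine extension} is a 2-representation of $U_q^+(\gh)$ on $\He$ with $E_0\He_\alpha\subset\He_{\alpha-\theta}$, in which $E_i=-\circ P_i$ for $i\in I$, and $X_i$ and $T_{ij}$ for $i,j\in I$ are given by right multiplication.
\end{defn}

No continuity assumption is needed, by the following lemma.

\begin{lem}\label{lem:cont}
Every graded $\kf$-linear functor $G\colon\He_\alpha\to\He_\beta$ is isomorphic to $G(H_\alpha)\otimes_{H_\alpha}-$.
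\end{lem}
\begin{proof}
The natural map $G(H_\alpha)\otimes_{H_\alpha}P\to G(P)$ is bijective if $P$ is finitely generated. Projecting onto finitely generated summands shows that it is always injective. Its cokernel $G'(P)$ is additive in $P$ and left-bounded.

Write $P=\bigoplus_bV_b\otimes P(b)$, where the $P(b)$ are the indecomposables and the $V_b$ are graded vector spaces. Define $P'=\bigoplus_bV'_b\otimes P(b)\in\He_\alpha$ by $(V'_b)_m=\bigoplus_{0\leq k\leq m}(V_b)_{m+k}$. For each $k\geq0$, removing a finitely generated summand from $q^{-k}P$ leaves a summand of $P'$. So $q^{-k}G'(P)$ is a summand of $G'(P')$ for all $k$, and therefore $G'(P)=0$.
\end{proof}

Thus the functors of an affine extension extend to right exact functors on all graded modules, and they act $\Z((q))$-linearly on $K_0(\He)$. The resulting operators satisfy the quantum Serre relations \cite{KL2,R}.

\section{The cominuscule case}\label{sec:comin}

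Fix a cominuscule vertex $r$, and put $h=|\theta|$.

\subsection{Defining the \texorpdfstring{$E_0$}{E0} functor}
List $I$ starting with $r$. For positive roots, write $\alpha\prec\beta$ if $([\alpha]_i/|\alpha|)_{i}$ is lexicographically larger than $([\beta]_i/|\beta|)_{i}$. This is a convex order, and every root $\beta\succ\theta$ has $[\beta]_r=0$. Let $\Delta$ be the standard module of $\theta$ for this order. We view it as a right module through the anti-automorphism that fixes the generators.

\begin{prop}[\cite{Mc}; \cite{BKM} Theorem 3.3 and Lemmas 3.6--3.9]\label{prop:bkm}
\leavevmode
\begin{enumerate}
\item We have $\End(\Delta)=\kf[z]$ with $\deg z=2d$. The module $\Delta$ is free of finite rank over $\kf[z]$, and $L=\Delta/z\Delta$ is simple. The weight of a proper suffix of a word of $L$ is a sum of roots $\succ\theta$.
\item There is an endomorphism $\tau$ of $\Delta\circ\Delta$ of degree $-2d$ such that $z$ and $\tau$ generate an action of the nil Hecke algebra on each $\Delta^{\circ k}$.
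\end{enumerate}
\end{prop}

We may replace $(z,\tau)$ by $(cz,c^{-1}\tau)$ for any $c\in\kf^\times$.

\begin{lem}\label{lem:key}
After such a rescaling, $Q_{0i}(z,x_h)$ kills $\Delta1_{*i}$ for every $i\in I$.
\end{lem}
\begin{proof}
No proper suffix of a word of $L$ contains $r$, so all words of $L$ and $\Delta$ begin with $r$. Hence $\chi_L$ factors through $U(\n)/\sum_{i\neq r}e_iU(\n)$. In a weight $\gamma$ with $[\gamma]_r=1$, this quotient is $\g_\gamma$, and right multiplication by $e_i$ for $i\neq r$ is the bracket. So the words of $L$ are exactly the words of weight $\theta$ that begin with $r$ and whose nonempty prefixes all have roots as weights. Every root $\gamma$ with $[\gamma]_r=1$ is the weight of a word with these two properties.

There is only one strand labelled $r$, so $\pi_1$ is an endomorphism of $\Delta$, and $\pi_1=c_0z$ for a scalar $c_0$. If $c_0=0$, then all dots are nilpotent by Lemma \ref{lem:swap}(2), and $\Delta$ is finite-dimensional. This is false, so we can rescale to get $z=\pi_1$.

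We have $\Delta1_{*r}=0$ because $h\geq2$. Let $i\neq r$, and put $p=-C_{i0}$, which is the largest integer such that $\theta-p\alpha_i$ is a root. By the first paragraph, $p$ is the largest number of letters $i$ at the end of a word of $L$. If $p=0$, then $\Delta1_{*i}=0$ and we are done. Otherwise $C_{0i}=-1$, $p=d/d_i$ and $Q_{0i}(z,x_h)=\pm(z-x_h^p)$.

We use two standard facts \cite[Section 3.2]{KL1}, \cite[Section 2]{LV}. First, $L1_{*i^p}$ is simple over $H_{\theta-p\alpha_i}\otimes H_{p\alpha_i}$. Second, the $H_{\theta-\alpha_i}$-module $L1_{*i}$ has a simple socle, which meets $L1_{*i^p}$ nontrivially.

By the first fact, a homogeneous $\kf[z]$-linear endomorphism of $\Delta1_{*i^p}$ is a scalar modulo $z$. Subtracting this scalar, dividing by $z$ and repeating shows that it lies in $\kf[z]$. Apply this to the elementary symmetric polynomials in the last $p$ dots. The first $p-1$ of them vanish for degree reasons, and the last is a multiple of $z$. Hence $x_h^p=cz$ on $\Delta1_{*i^p}$ for a scalar $c$. Since $\pi_h-\pi_1$ is nilpotent, $c=1$.

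Now suppose that the endomorphism $x_h^p-z$ of $\Delta1_{*i}$ is nonzero. Divide it by the largest possible power of $z$ and reduce modulo $z$. The image of the resulting map is a nonzero submodule of $L1_{*i}$ with zero component in $L1_{*i^p}$. This contradicts the second fact.
\end{proof}

For a right $H_\beta$-module $D$ and a left $H_\alpha$-module $M$, put
\[R_D(M)=D\otimes_{H_\beta}\Res_{\alpha-\beta,\beta}M.\]
These functors are right exact, and $R_DR_{D'}=R_{D\circ D'}$ by transitivity of restriction.

\begin{defn}
We set $E_0=R_\Delta$.
\end{defn}

By the basis theorem for KLR algebras, $E_0(H_\alpha)$ is a finite sum of shifts of $H_{\alpha-\theta}\otimes_\kf\Delta$. So $E_0$ is a nonzero functor that maps $\He_\alpha$ to $\He_{\alpha-\theta}$. For $\g=\mathfrak{sl}_{n+1}$ and $r=n$ it is the functor of \cite{Q}.

\subsection{Defining the natural transformations}
We work with all graded modules. Let $X_0$ be induced by $z$, and let $T_{00}$ be induced by $-\tau$. The copy of $E_0$ that acts first corresponds to the last factor of $\Delta^{\circ k}$. Reversing the strands and negating the crossings is an automorphism of the nil Hecke algebra, so $X_0$ and $T_{00}$ satisfy the KLR relations.

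Let $D$ have weight $\beta$, and let $N$ be a left module of weight $\gamma$. In $\Res_{\bullet,\beta}(M\circ N)$, consider the span of the elements $\tau_w(m\otimes n)$ in which some strand of $N$ ends in one of the last $|\beta|$ positions. By the Mackey filtration \cite[Proposition 2.18]{KL1}, this is a submodule, and the quotient is a shift of $(\Res_{\bullet,\beta}M)\circ N$. Any other shuffle factors as $w=w'b$, where $b$ moves the last $|\beta|$ strands of $M$ past $N$, and the quotient map sends $\tau_{w'}\tau_b(m\otimes n)$ to $\tau_{w'}(m\otimes n)$. Tensoring with $D$ gives a surjection
\[\sigma_{D,N}\colon R_D(M\circ N)\twoheadrightarrow R_D(M)\circ N\]
of degree $(\beta,\gamma)$. It is natural in $D$, $M$ and $N$.

\begin{lem}\label{lem:mackey}
We have $\sigma_{D,N\circ N'}=(\sigma_{D,N}\circ\mathrm{id}_{N'})\,\sigma_{D,N'}$ and $\sigma_{D\circ D',N}=\sigma_{D,N}\,R_D(\sigma_{D',N})$.
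\end{lem}
\begin{proof}
For the first identity, evaluate on $\tau_{w_2}\tau_{w_1}(m\otimes n\otimes n')$, where $w_1$ shuffles $M$ with $N$ and $w_2$ shuffles $M\circ N$ with $N'$. Both sides vanish if a strand of $N$ or $N'$ ends in the restricted block. Otherwise
\[\tau_{w_2}\tau_{w_1}=\tau_{w'_2}\tau_{b_2}\tau_{w'_1}\tau_{b_1}=\tau_{w'_2}\tau_{w'_1}\tau_{b_2}\tau_{b_1},\]
and both sides delete $\tau_{b_2}\tau_{b_1}$.

For the second identity, evaluate on $\tau_w(m\otimes n)$ for a shuffle $w$. Both sides vanish if a strand of $N$ ends in one of the two restricted blocks. Otherwise both sides delete the crossings of $N$ with these blocks.
\end{proof}

For $i\in I$, we define
\[T_{0i}=\sigma_{\Delta,P_i}\colon E_0E_i\twoheadrightarrow E_iE_0.\]
Its degree is $(\theta,\alpha_i)=-(\alpha_0,\alpha_i)$, as required.

\begin{lem}\label{lem:Ti0}
There is a unique $T_{i0}\colon E_iE_0\to E_0E_i$ with $T_{i0}T_{0i}=Q_{0i}(X_0E_i,E_0X_i)$. Its degree is $-(\alpha_0,\alpha_i)$.
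\end{lem}
\begin{proof}
If the strand of $P_i$ ends in the restricted block, then the shuffle $\tau_w$ lies in $H_\theta$ and can be absorbed into $\Delta$. So the kernel of $T_{0i}$ is spanned by elements $\xi\otimes(m\otimes n)$ with $\xi\in\Delta1_{*i}$. On such an element, $X_0$ and $X_i$ act by applying $z$ and $x_h$ to $\xi$. By Lemma \ref{lem:key}, $Q_{0i}(X_0E_i,E_0X_i)$ kills the kernel, so it factors uniquely through $T_{0i}$. The degree follows from $\deg Q_{0i}=-2(\alpha_0,\alpha_i)$.
\end{proof}

\begin{thm}\label{thm:exist}
The functor $E_0$ and the natural transformations $X_0$, $T_{00}$, $T_{0i}$ and $T_{i0}$ define an affine extension.
\end{thm}

\subsection{Verifying KLR relations}
\begin{proof}[Proof (of Theorem \ref{thm:exist})]
The following KLR relations hold, where $i,j\in I$.
\begin{enumerate}
\item All relations with labels only in $I$, and all relations with only the label $0$.
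\item Both dots slide through $T_{0i}$. This is the naturality of $\sigma_{\Delta,P_i}$.
\item The braid relations with source $E_0E_iE_j$ or $E_0E_0E_i$. These relations have no error term. By Lemma \ref{lem:mackey}, they express the naturality of $\sigma_{\Delta,P_j\circ P_i}$ and of $\sigma_{\Delta\circ\Delta,P_i}$ with respect to a crossing.
\item The quadratic relation for $T_{i0}T_{0i}$.
\end{enumerate}
We show that these imply all the others. Fix $\gamma=\alpha+k\alpha_0$ with $\alpha\in\N[I]$. Call a word of weight $\gamma$ \emph{sorted} if its last $k$ letters are $0$. Every word is obtained from a unique sorted word by a unique shuffle $w$. Let $S_w$ be the corresponding composite of maps $T_{0i}$. It does not depend on the reduced expression of $w$, because any two differ by commutations. It is surjective, because all our functors are right exact.

Consider the span of the maps $S_wf$, where $f$ is the action of an element of $H_\alpha\otimes H_{k\alpha_0}$ on the sorted words. We claim that relations (1)--(4) suffice to rewrite $S_wf$ followed by any generator as an element of this span. There are four cases.
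\begin{itemize}
\item A dot slides through $S_w$ by (2).
\item Two adjacent strands that are both labelled in $I$, or both labelled $0$, cross the same strands in $S_w$. So their crossing slides through $S_w$ by (3).
\item A crossing $T_{0i}$ produces a longer shuffle.
\item If a crossing $T_{i0}$ can be applied, then $S_w=T_{0i}S_{w'}$ with $T_{0i}$ in the same position. We use (4) and then (2).
\end{itemize}

Now let $g$ be a linear combination of diagrams with a common source that vanishes in $H_\gamma$, and let $S_w$ map onto this source. Rewrite $gS_w$ as $\sum_{w'}S_{w'}f_{w'}$. The same rewriting is valid in $H_\gamma$, where the shuffles are linearly independent over $H_\alpha\otimes H_{k\alpha_0}$ by the basis theorem. So every $f_{w'}$ is zero, and $gS_w=0$ as a natural transformation. Since $S_w$ is surjective, $g=0$.
\end{proof}

\begin{rem}
The weight condition on $E_0$ holds in \cite{Q}, and it is what lets the action on $K_0$ extend to $U_q(\bh)$. Without it the problem has trivial solutions in every type. For example, send $M\in\He_\alpha$ to $q^{-(\theta,\alpha)}M\otimes\kf[z]$, let $T_{00}$ be a divided difference operator, and let $T_{0i}$ be the identity. The proof above applies to these data.
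\end{rem}

\section{Loop weights}\label{sec:loop}

Let $V$ be $U_q^+(\g)$ over a field containing $\Q(q)$, with $E_i$ acting by right multiplication. An \emph{affine operator} is an operator $E_0$ on $V$ of weight $-\theta$ which, together with the $E_i$, satisfies the Serre relations of $U_q^+(\gh)$. We fix one. Its matrix entries generate a countable field, which we embed in $\C$. So we may work over $\C$ with $q$ transcendental.

\subsection{Background}
The graded dual $V^*$ is a $U_q(\bh)$-module. Here $E_i$ acts by its transpose, and $K_i$ acts on $V_\alpha^*$ by $q^{-(\alpha_i,\alpha)}$. This module lies in the category $\mathcal O$ of \cite{HJ}. The common kernel of the $E_i$ for $i\in I$ is the line $V_0^*$. Hence $V_0^*$ generates a simple submodule $L(\psi)$, where $\psi=(\psi_j(u))_{j\in I}$ is the $\ell$-weight of $V^*_0$.

We use Drinfeld's generators with the conventions of \cite{HJ}. The algebra $U_q(\bh)$ contains $x^+_{j,k}$ for $k\geq0$, with $x^+_{j,0}=E_j$. It also contains $x^-_{j,1}$ and the coefficients of
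\[\psi_i^+(u)=\sum_{k\geq0}\psi^+_{i,k}u^k=K_i\exp\Big((q_i-q_i^{-1})\sum_{l\geq1}h_{i,l}u^l\Big),\]
whose joint eigenvalues are the $\ell$-weights. We have
\begin{equation}\label{eq:drinfeld}
[h_{i,l},x^+_{j,k}]=\frac{[lC_{ij}]_i}{l}x^+_{j,k+l},\qquad
[x^+_{j,k},x^-_{j,1}]=\frac{\psi^+_{j,k+1}}{q_j-q_j^{-1}},\qquad
x^+_{j,1}x^+_{j,0}=q_j^2x^+_{j,0}x^+_{j,1}.
\end{equation}
Up to a scalar, $K_j^{-1}x^-_{j,1}$ is a root vector of $U_q^+(\gh)$ that specializes to a nonzero element of $\g_{-\alpha_j}t$ \cite{B}. For $c\in\C$, let $\Gamma_{j,c}$ be the $\ell$-weight with $i$-th component
\[q^{-(\alpha_i,\alpha_j)}\frac{1-q^{(\alpha_i,\alpha_j)}cu}{1-q^{-(\alpha_i,\alpha_j)}cu}.\]
The \emph{degree} of a rational $\ell$-weight $\phi$ is the coweight whose value on $\alpha_j$ is the order of the pole of $\phi_j$ at $u=\infty$.

\begin{thm}[\cite{N1}; \cite{N2} Section 1]\label{thm:negut}
Let $\phi$ be a rational $\ell$-weight of degree $\mu$. Then $\ch L(\phi)$ is the product of a series with nonnegative coefficients and
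\[\chi^\mu=\prod_{\alpha>0}(1-e^{-\alpha})^{-\max(0,\mu(\alpha))}.\]
\end{thm}

\begin{thm}[\cite{MY} Section 3; \cite{HN} Theorem 1.1]\label{thm:my}
If $\phi$ has degree $0$ and $\phi_j(0)\phi_j(\infty)=1$ for all $j$, then $L(\phi)$ is the restriction of a module over the quantum loop algebra.
\end{thm}

\subsection{The highest \texorpdfstring{$\ell$}{l}-weight}

\begin{lem}\label{lem:AB}
For each $j\in I$, there are unique scalars $A_j$ and $B_j$ such that
\begin{equation}\label{eq:AB}
E_{\nu_j}(E_j^m)=[m]_j\big(A_jq_j^{1-m}+B_jq_j^{m-1}\big)E_j^{m-1}\qquad\text{for all }m\geq1.
\end{equation}
Moreover, $\psi_j(u)=(1+\kappa_jB_ju)/(1-\kappa_jA_ju)$ for some $\kappa_j\neq0$.
\end{lem}
\begin{proof}
Let $v_m\in V^*$ be dual to $E_j^m$. It spans its weight space, so it is an eigenvector of the $h_{i,l}$, and $E_jv_m=v_{m-1}$. The first relation in \eqref{eq:drinfeld} gives $x^+_{j,k}v_m=b_m^kv_{m-1}$ for some $b_m$. The third gives $b_m=bq_j^{2-2m}$ with $b=b_1$. Using the first relation again, we see that
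\begin{equation}\label{eq:string}
v_m\text{ has $\ell$-weight }\psi\prod_{k=1}^m\Gamma_{j,bq_j^{2-2k}}.
\end{equation}

Write $x^-_{j,1}v_{m-1}=g_mv_m$, and put $a=b-(q_j-q_j^{-1})g_1$. The second relation applied to $v_0$ gives $\psi_j(u)=(1-au)/(1-bu)$. Applied to $v_m$ with $k=0$, it gives
\[g_{m+1}-g_m=q_j^{-2m}\big(g_1-[2]_j(b_1+\dots+b_m)\big).\]
Solving this recursion, we find
\[K_j^{-1}x^-_{j,1}v_{m-1}=\frac{q_j^2}{q_j-q_j^{-1}}[m]_j\big(bq_j^{1-m}-aq_j^{m-1}\big)v_m.\]

Consider the monomials of weight $\delta-\alpha_j$ that have a prefix of weight $\delta+\gamma$ for some root $\gamma<-\alpha_j$. They kill every $v_m$, because such a root involves a simple root other than $\alpha_j$. By \eqref{eq:pbw} and specialization, they span $U_q^+(\gh)_{\delta-\alpha_j}$ together with the monomial $\nu_j$. They also span it together with $K_j^{-1}x^-_{j,1}$. So on the span of the $v_m$, each of these two elements acts as a multiple of the other. This gives $(b,-a)=\kappa_j(A_j,B_j)$ with $\kappa_j\neq0$. Uniqueness follows from the cases $m=1,2$.
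\end{proof}

\begin{prop}\label{prop:degree}
The degree $\mu$ of $\psi$ satisfies $|\mu(\alpha)|\leq1$ for every root $\alpha$.
\end{prop}
\begin{proof}
We first show that every $\ell$-weight $\phi$ of $V^*$ has degree $\mu$. If $\phi\neq\psi$, then some $E_j$ with $j\in I$ has a nonzero component from the generalized eigenspace of $\phi$ to that of some $\phi'$. The corresponding components of the $x^+_{j,k}$ span a nonzero finite-dimensional space. The operator $\operatorname{ad}h_{j,1}/[2]_j$ acts on this space by shifting $k$. If $c$ is one of its eigenvalues, then \eqref{eq:drinfeld} gives $\phi=\phi'\Gamma_{j,c}$. Since $\Gamma_{j,c}$ has degree $0$, the claim follows by induction on the height.

The character of $V^*$ is a locally finite sum of characters of simple subquotients. By Theorem \ref{thm:negut}, the series
\[\ch V^*/\chi^\mu=\prod_{\alpha>0}(1-e^{-\alpha})^{\max(0,\mu(\alpha))-1}\]
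has nonnegative coefficients. Suppose that $\mu(\alpha)\geq2$ for some positive root $\alpha$, and take one of least height. It is not a sum of roots on which $\mu\leq0$. So the coefficient of $e^{-\alpha}$ is $1-\mu(\alpha)<0$, a contradiction. Hence $\mu\leq1$ on positive roots.

The Serre relations are invariant under $q\mapsto q^{-1}$, so $E_0$ is also an affine operator for the parameter $q^{-1}$. By \eqref{eq:AB}, this change exchanges $A_j$ and $B_j$, and so it negates $\mu$. Hence $\mu\geq-1$ on positive roots.
\end{proof}

\subsection{Twisted localization}

\begin{prop}\label{prop:twist}
Suppose that $\g$ has no cominuscule vertex. Let $M$ be a module over the quantum loop algebra that is generated over $U_q(\g)$ by a highest weight vector $v\neq0$, with $K_jv=k_jv$. Then $k_j^2\in q^\Z$ for all $j\in I$.
\end{prop}
\begin{proof}
The vector $v$ is a highest $\ell$-weight vector, and the weight space containing $F_jv$ has dimension at most one. So the eigenvalues of $\psi^+_j$ and $\psi^-_j$ on $v$ are the expansions at $0$ and $\infty$ of a function
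\[\phi_j(u)=k_j\frac{1-a_ju}{1-b_ju},\qquad a_j,b_j\in\C^\times,\quad b_j=k_j^2a_j.\]
Fix a coset of $q^\Z$ in $\C^\times$. Define a coweight $\mu_M$ by letting $\mu_M(\alpha_j)$ be the number of zeros of $\phi_j$ in this coset minus the number of poles there. Then $|\mu_M(\alpha_j)|\leq1$.

We claim that the set of coweights $\mu_M$, for all modules $M$ as in the statement, is stable under the Weyl group. The claim implies that $|\mu_M(\alpha)|\leq1$ for all roots, so $\mu_M=0$. Since the coset is arbitrary, the proposition follows.

To prove the claim, we construct $M'$ with $\mu_{M'}=s_i\mu_M$. We may assume that $\mu_M(\alpha_i)\neq0$, so $k_i^2\notin q^\Z$. Recall that if $E_i$ and $F_i$ both act nilpotently on a nonzero weight vector, then its $K_i$-eigenvalue lies in $\pm q^\Z$. In particular $F_i$ is injective on $M$.

By the defining relations, each Chevalley generator of the quantum loop algebra is killed by a product of operators $x\mapsto F_ix-q_i^lxF_i$ with distinct $l\in\Z$. The same holds with $E_i$ in place of $F_i$. So the powers of $F_i$, and those of $E_i$, form Ore sets. Moreover, conjugation by $F_i$ on the localization at $F_i$ is diagonalizable with eigenvalues in $q_i^\Z$. The resulting grading gives automorphisms $\Theta_s$ for $s\in\C^\times$, such that $\Theta_s(x)$ is a Laurent polynomial in $s$ and $\Theta_{q_i^m}(x)=F_i^{-m}xF_i^m$. They preserve $U_q(\g)[F_i^{-1}]$.

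Let $M^s$ be the twist of $M[F_i^{-1}]$ by $\Theta_s$. For $s=q_i^m$ with $m\geq0$, the vector $v\in M^s$ behaves like $F_i^mv\in M$. So formulas for $F_i^mv$ that are Laurent polynomial in $q_i^m$ hold in $M^s$ for all $s$. Thus $E_jv=0$ for $j\in I\setminus\{i\}$, and
\[K_iv=k_is^{-2}v,\qquad E_iv=\frac{(s-s^{-1})(k_iq_is^{-1}-k_i^{-1}q_i^{-1}s)}{(q_i-q_i^{-1})^2}F_i^{-1}v.\]
Take $s=q_ik_i$, so that $v$ is a highest weight vector of $M^s$.

Let $M'\subset M^s$ be the set of vectors killed by a power of $E_i$. By the Ore property it is a submodule over the quantum loop algebra. Since $M^s=U_q(\g)[F_i^{-1}]v$, both $E_i$ and $F_i$ are locally nilpotent on $M'/U_q(\g)v$. The eigenvalues of $K_i$ lie in $k_i^{-1}q^\Z$, so this quotient is zero. Thus $M'$ is a module as in the statement.

The derivation of \eqref{eq:string} applies to the vectors $F_i^mv\in M$, and it shows that their $\ell$-weights are $\phi\prod_{k=1}^m\Gamma_{i,b_iq_i^{2-2k}}$. With $s=q_i^m$, the $j$-th component telescopes to
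\[s^{-C_{ij}}\phi_j(u)\prod_{l=1}^{|C_{ij}|}\left(\frac{1-q^{n_l}s^{-2}b_iu}{1-q^{n_l}b_iu}\right)^{-\operatorname{sgn}C_{ij}},\]
where the integers $n_l$ do not depend on $m$. For $s=q_ik_i$ we have $s^{-2}b_i=q_i^{-2}a_i$. Therefore $\mu_{M'}(\alpha_j)=\mu_M(\alpha_j)-C_{ij}\mu_M(\alpha_i)=\mu_M(s_i\alpha_j)$.
\end{proof}

\begin{thm}\label{thm:integral}
In types $E_8$, $F_4$ and $G_2$, every affine operator satisfies $B_j\in-q^\Z A_j$ for all $j\in I$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:degree}, $\psi$ has degree $0$. So for each $j$, either $A_j=B_j=0$, or both are nonzero and $\psi_j(\infty)=-B_j/A_j$.

Choose $k_j$ with $k_j^2\psi_j(\infty)=1$, and rescale the action of $K_j$ by $k_j$. By Theorem \ref{thm:my}, the submodule $L(\psi)\subset V^*$ becomes a module over the quantum loop algebra. Take its graded dual with respect to the anti-automorphism that fixes the $E_i$ and $F_i$ and inverts the $K_i$. This dual is a quotient of $V$, so it is generated over $U_q^+(\g)$ by a lowest weight vector. After a twist by the Chevalley involution, Proposition \ref{prop:twist} gives $k_j^2\in q^\Z$.
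\end{proof}

\section{Other types}\label{sec:other}

In this section $\g$ has type $E_8$, $F_4$ or $G_2$. We assume that there is an affine extension with $E_0\neq0$, and we derive a contradiction. The extension induces an affine operator over $\Q((q))$, and hence series $A_j,B_j\in\Q((q))$.

For $\alpha\in\Z[I]$ and $k\geq0$, put
\[M_{\alpha,k}=\bigoplus_{\omega\text{ of weight }k\delta+\alpha}E_\omega\one\ \in\He_\alpha.\]
This is an $(H_\alpha,H_{k\delta+\alpha})$-bimodule, and its words will always mean its words as a right module. Every prefix of such a word has weight in $\N\delta+\N[I]$. We have $M_{\alpha,1}1_{*0}=E_0(H_{\alpha+\theta})$. So by Lemma \ref{lem:cont}, some $M_{\alpha,1}$ is nonzero. The same lemma gives the following.

\begin{lem}\label{lem:last}
For $k\geq1$, the space $M_{\alpha,k}1_{*0}$ is a summand of a direct sum of shifts of $M_{\alpha,1}1_{*0}$, compatibly with the actions of $H_\alpha$ and of the last dot.
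\end{lem}

\subsection{Reduction to small weights}
For a left $H_\gamma$-module $X$ with $\gamma\in\N[\hat I]$, define
\[M\star X=\Big(\bigoplus_\omega E_\omega M\Big)\otimes_{H_\gamma}X.\]
The $E_\omega$ are tensor functors, so $(M\star X)\star X'\simeq M\star(X\circ X')$. We also have $M\star P_j=M\circ P_j$ for $j\in I$.

\begin{lem}\label{lem:spread}
Let $G=-\star X$, and suppose that $G(P_i)\neq0$ for some $i\in I$. Then $G(P)\neq0$ for every nonzero $P\in\He_\alpha$ with $[\alpha]_i>0$.
\end{lem}
\begin{proof}
Let $j\in I$, and let $y$ be the dot of $P_j$. By (K2), there are maps $X\circ P_j\to P_j\circ X\to X\circ P_j$ that commute with $y$. Their composite is a polynomial in $y$ with coefficients in the center of $H_\gamma$ and with leading coefficient $\pm1$. Such a polynomial acts injectively on $G(M)\circ P_j$. So we have a natural injection $G(M)\circ P_j\hookrightarrow G(M\circ P_j)$.

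Choose a word $ij_2\cdots j_m$ of weight $\alpha$. Iterating gives an injection
\[G(P_i)\circ P_{j_2}\circ\dots\circ P_{j_m}\hookrightarrow G(H_\alpha1_{ij_2\cdots j_m})\]
that commutes with the dots $y_1,\dots,y_m$. The left side is a direct sum of shifts of $G(P_i)\otimes\kf[y_2,\dots,y_m]$. The polynomial $\mathfrak d$ of Lemma \ref{lem:generic} is nonzero at $y_1=0$. Looking at the component of lowest degree in $G(P_i)$, we see that $\mathfrak d$ acts injectively on the left side. So $\mathfrak d$ is not nilpotent on the right $H_\alpha$-module $G(H_\alpha)$.

If $G(P)=0$, then $G(H_\alpha)e=0$ for some nonzero idempotent $e$. This contradicts Lemma \ref{lem:generic}.
\end{proof}

\begin{prop}\label{prop:small}
Either $M_{0,1}\neq0$, or $M_{\alpha_j,1}\neq0$ for some $j\in I$.
\end{prop}
\begin{proof}
Choose $\eta$ of least height $m$ with $M_{\eta,1}\neq0$, and suppose that $m\geq2$. By minimality, $M_{\eta,1}$ is a right $\bar H_\eta$-module. So $\eta$ is a root by Lemma \ref{lem:words}(3).

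Let $i$ be any vertex such that $\beta=\eta-\alpha_i$ is a root, and put $G=-\star\bar H_\beta$. Then $G(P_i)=M_{\eta,1}1_{i*}$, which is a nonzero object of $\He_\eta$ by the same lemma. If $G^k(P_i)\neq0$, then Lemma \ref{lem:spread} shows that $G^k$ kills no nonzero object of $\He_\eta$, and hence $G^{k+1}(P_i)\neq0$. By induction, for all $k\geq1$ we have
\[0\neq G^k(M_{\eta,1})=M_{\eta+k\beta,k+1}\otimes_{H_\gamma}\big(\bar H_\eta\circ\bar H_\beta^{\circ k}\big),\qquad\gamma=(k+1)\delta+\eta+k\beta.\]

All words of the second factor end in $0$. No word of the first factor has a prefix of weight $\delta+\gamma'$ with $\gamma'\in\Z[I]$ and $|\gamma'|<m$. The annihilators of the two factors generate a proper ideal, so some simple $H_\gamma$-module $S$ has both properties. Let $\mathfrak k\subset t\g[t]$ be the subalgebra generated by the $\g_{\gamma'}t$ with $|\gamma'|<m$. Then $\chi_S$ is nonzero and vanishes on $\mathfrak kU(\nh)+U(\nh)\n$. By the PBW theorem,
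\begin{equation}\label{eq:sum}
\gamma\text{ is a sum of weights of }t\g[t]/\mathfrak k.
\end{equation}
Take $k=1$. The height of $\eta+\beta$ is $2m-1$, so it is not a sum of two weights of height at least $m$. Hence \eqref{eq:sum} forces $\eta+\beta=2\eta-\alpha_i$ to be a root. We show that this fails for a suitable $i$, with one exception.

If $\eta$ is long, take any $i$ as above. Then $(\eta,\beta)>0$, so $\eta+\beta$ is longer than $\eta$ and is not a root.

In type $F_4$, let $\alpha_3$ and $\alpha_4$ be the short simple roots, and write roots by their coefficients. There are ten short positive roots that are not simple. We can subtract $\alpha_3$ from $0110$, $1110$ and $1231$. We can subtract $\alpha_4$ from $0011$, $0111$, $1111$, $0121$, $1121$, $1221$ and $1232$. When $\eta$ and $\alpha_i$ are both short, $2\eta-\alpha_i$ has squared length at least $3(\eta,\eta)$, so it is not a root.

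In type $G_2$, let $\alpha_1$ be short, and take $i=1$. If $\eta=\alpha_1+\alpha_2$, then $2\eta-\alpha_1$ is not a root.

The exception is $\eta=2\alpha_1+\alpha_2$, where $m=3$. Here we take $k=2$, so $\gamma=3\delta+4\alpha_1+3\alpha_2$. This is not a root, and a sum as in \eqref{eq:sum} cannot have three terms because $7<3m$. The only possible sum with two terms is $(\delta+3\alpha_1+2\alpha_2)+(2\delta+\beta)$. But $\g_\beta t^2=[\g_0t,\g_\beta t]$ lies in $\mathfrak k$. So \eqref{eq:sum} fails in this case too.
\end{proof}

\subsection{Controlling torsion}
Fix $j\in I$ and write $\nu=\nu_j$. Put
\[N=M_{0,1},\qquad Y=M_{\alpha_j,1},\qquad N'=N1_{j\nu},\qquad Y'=Y1_{jj\nu}.\]
The module $N$ is an $\bar H_0$-module, and the words of $Y$ end in $0$ or $j$. Write $H_{\alpha_j}=\kf[y]$ for the algebra acting on the left. Let $z$ be the dot on the strand labelled $0$, which is central in $H_\delta$ and in $H_{\delta+\alpha_j}$. Put $\zeta=z-y^{d/d_j}$.

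By Lemma \ref{lem:cont}, the functors $E_\nu$ and $E_{j\nu}$ on $\He_{\alpha_j}$ are $N'\otimes_{\kf[y]}-$ and $Y'\otimes_{\kf[y]}-$, where $y$ acts on the right of $N'$ and $Y'$ as $x_1$. Hence
\begin{equation}\label{eq:tensor}
M_{0,2}1_{jj\nu\nu}=N'\otimes_{\kf[y]}Y',\qquad M_{\alpha_j,k}1_{j(j\nu)^k}=Y'\otimes_{\kf[y]}\dots\otimes_{\kf[y]}Y'.
\end{equation}

We have $Y1_{*j}=N\otimes\kf[y]$. With $\ell=|\delta|+1$, define
\[\partial\colon Y\to\bigoplus_{a=1}^{\ell}N\otimes\kf[y],\qquad v\mapsto\big(v\tau_a\tau_{a+1}\cdots\tau_{\ell-1}1_{*j}\big)_a.\]
This map commutes with $y$ and $z$. Let $Y_0$ be its kernel, and put $Y_0'=Y_01_{jj\nu}$. By the basis theorem, $Y_0$ is the largest right submodule of $Y$ with no word ending in $j$. So it is a sub-bimodule and an $\bar H_{\alpha_j}$-module.

Both $y$ and $\zeta$ act injectively on $Y/Y_0$. A left-bounded torsion-free graded $\kf[y]$-module is free. So $Y_0'$ is a free direct summand of the left $\kf[y]$-module $Y'$.

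\begin{lem}\label{lem:cusp}
There is no family of nonzero sub-bimodules $Z_k\subset M_{\alpha_j,k}$, for $k\geq1$, with both of the following properties.
\begin{enumerate}
\item No word of $Z_k$ has a prefix of weight $l\delta$ with $l\geq1$.
\item A power of the last dot, independent of $k$, kills $Z_k/yZ_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose there is one. By (1), all words of $Z_k$ end in $0$. The module $Z_k/yZ_k$ is nonzero because $Z_k$ is left-bounded. Let $S$ be a simple subquotient of it. By (1), $\chi_S$ is a nonzero form on the weight space $k\delta+\alpha_j$ of
\[U(\nh)/(t\mathfrak b^-[t])U(\nh)\simeq U(\n[t]).\]
This weight space is one-dimensional. We show that the word $j^{k+1}\nu^k$ has nonzero image in it.

Evaluation at $t=1$ maps this quotient to the right $\g$-module $U(\g)/\mathfrak b^-U(\g)$. By \eqref{eq:pbw}, $e_\nu$ acts on the classes of the $e_j^m$ as a nonzero multiple of the Chevalley generator $f_j$. In this module $e_j^mf_j=-m(m-1)e_j^{m-1}$. So $e_j^{k+1}e_\nu^k$ has nonzero image.

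Thus $j^{k+1}\nu^k$ is a word of $S$. Restrict $S$ to the last strands, of weight $k(\delta-\alpha_j)$. By (2), this contradicts (K3) for large $k$.
\end{proof}

\begin{lem}\label{lem:notnil}
The dot $z$ is not nilpotent on $N$. In particular $N\neq0$.
\end{lem}
\begin{proof}
First suppose that $N=0$. By Proposition \ref{prop:small}, we can choose $j$ with $Y\neq0$. Then $Y=Y_0$, and $Y'\neq0$ by Lemma \ref{lem:words}(2). Since $N=0$, the word $(j\nu)(jj\nu)$ is not a word of $M_{\alpha_j,2}$. So Lemma \ref{lem:swap}(1) applies to the word space of $(jj\nu)(j\nu)$, which is $Y'\otimes_{\kf[y]}Y'$.

We now use Lemma \ref{lem:swap}(2). Up to commuting nilpotent operators, the $\pi_a$ of the block $jj\nu$ act as $1\otimes z$, and the $\pi_b$ of the block $j\nu$ act as $\pi_1\otimes1=1\otimes y^{d/d_j}$. Therefore $1\otimes\zeta^p=0$ for some $p$. In other words, the matrix entries of $\zeta^p$ on the free $\kf[y]$-module $Y'$ annihilate $Y'$ when evaluated at $x_1$. So either $\zeta$ or $x_1$ is nilpotent on $Y'$. In the second case $z$ is nilpotent on $Y'$.

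By Lemma \ref{lem:words}(2), a power of $\zeta$ or of $z$ then kills all of $Y$. Put $Z_k=M_{\alpha_j,k}$, which is nonzero by \eqref{eq:tensor}. Lemma \ref{lem:last} shows that $M_{0,l}=0$ for $l\geq1$, and that a fixed power of the last dot kills $Z_k/yZ_k$. This contradicts Lemma \ref{lem:cusp}.

Now suppose that $N\neq0$ and $z^p$ kills $N$. By Lemma \ref{lem:words}(1), we can choose $j$ with $N'\neq0$. Put $c_m=A_jq_j^{1-m}+B_jq_j^{m-1}$. By \eqref{eq:AB}, $c_m$ is the graded multiplicity of the divided power $P_j^{(m-1)}$ in $E_\nu P_j^{(m)}$, so its coefficients are nonnegative. We have $c_1=\grdim N'\neq0$ and $c_{m-1}+c_{m+1}=[2]_jc_m$. So every $c_m$ with $m\geq1$ is nonzero, and $j^k\nu^k$ is a word of $M_{0,k}$ for every $k$. All words of $M_{0,k}$ end in $0$, and the $p$-th power of the last dot kills it by Lemma \ref{lem:last}. This contradicts (K3) for large $k$.
\end{proof}

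By Lemmas \ref{lem:notnil} and \ref{lem:words}(1), we can choose $j$ so that $z$ is not nilpotent on $N'$. We fix this $j$ from now on.

\begin{lem}\label{lem:inj}
The map $\partial$ is injective.
\end{lem}
\begin{proof}
Suppose that $Y_0\neq0$, so that $Y_0'\neq0$ by Lemma \ref{lem:words}(2). Since $E_\nu\one=0$, the word $\nu(jj\nu)$ is not a word of $M_{0,2}$. Apply Lemma \ref{lem:swap} to
\[N'\otimes_{\kf[y]}Y_0'\subset M_{0,2}1_{(jj\nu)\nu}.\]
As in the previous proof, we get $1\otimes\zeta^p=0$ for some $p$. The operator $x_1$ is not nilpotent on $N'$, so $N'$ is a faithful $\kf[x_1]$-module. Hence $\zeta^p$ kills $Y_0'$, and therefore it kills $Y_0$. Since $\zeta$ is injective on $Y/Y_0$,
\begin{equation}\label{eq:uniform}
\text{every element of $Y$ killed by a power of $\zeta$ is killed by $\zeta^p$.}
\end{equation}

On $M_{\alpha_j,k}$, let $\zeta_1,\dots,\zeta_k$ be the operators $x_a-y^{d/d_j}$, where $a$ runs over the positions of the letter $0$. Let $Z_k$ be the set of elements killed by a power of each of them. Equivalently, these elements are killed by a power of each elementary symmetric polynomial in the $\zeta_l$. Those polynomials commute with both actions, so $Z_k$ is a sub-bimodule. We check the conditions of Lemma \ref{lem:cusp}.

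The $k$-th tensor power of $Y_0'$ over $\kf[y]$ is nonzero. It embeds in that of $Y'$, because $Y_0'$ is a free summand of the free left module $Y'$. On $Y_0'$, both $\zeta$ and $\pi_1-z$ are nilpotent. Passing from each tensor factor to the next, we see that every $\zeta_l$ is nilpotent on this tensor power. So $Z_k\neq0$ by \eqref{eq:tensor}.

Suppose $\omega=\omega'\omega''$, where $\omega'$ has weight $l\delta$ with $l\geq1$. Then $E_\omega\one=E_{\omega''}\one\otimes_\kf E_{\omega'}\one$. The first factor is free over $\kf[y]$, and the dots of $\omega'$ act on the second factor. So $\zeta_1$ is injective on $E_\omega\one$, and $\omega$ is not a word of $Z_k$.

It follows that all words of $Z_k$ end in $0$. By Lemma \ref{lem:last} and \eqref{eq:uniform}, $\zeta_k^p$ kills $Z_k$. So the $p$-th power of the last dot kills $Z_k/yZ_k$. This contradicts Lemma \ref{lem:cusp}.
\end{proof}

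\subsection{Nonexistence}
\begin{proof}[Proof (of Theorem \ref{thm:main})]
Part (1) is Theorem \ref{thm:exist}. For part (2), we keep the assumptions and notation of this section. By \eqref{eq:AB},
\[\grdim N'=A_j+B_j\neq0,\qquad\grdim Y'=\frac{[2]_j(q_j^{-1}A_j+q_jB_j)}{1-q_j^2}.\]
No word of $N$ begins with $jj$, so only the components $a=1,2$ of $\partial$ can be nonzero on $Y'$. They take values in $N'\otimes\kf[y]$. Their degrees are $-(\alpha_j,\delta)=0$ and $-(\alpha_j,\delta-\alpha_j)=2d_j$. By Lemma \ref{lem:inj}, the series
\[\frac{(1+q_j^{-2})(A_j+B_j)}{1-q_j^2}-\grdim Y'=(1+q_j^{-2})B_j\]
has nonnegative coefficients.

By Theorem \ref{thm:integral}, $B_j=-q^lA_j$ for some $l\in\Z$. Since $A_j+B_j\neq0$, both series are nonzero. So the lowest coefficient of $B_j$ is positive, and that of $A_j$ is negative. Then the multiplicity $c_m=A_jq_j^{1-m}+B_jq_j^{m-1}$ has a negative coefficient for large $m$. This is a contradiction, so $E_0=0$.
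\end{proof}

\section{Prefundamental representations}\label{sec:prefund}

\subsection{Actions by \texorpdfstring{$q$}{q}-boson operators}
We return to an arbitrary type. Let $\mathbf r$ be the twisted coproduct on $V=U_q^+(\g)$ that is categorified by restriction \cite{KL1}. Let $E_i^*$ be adjoint to right multiplication by $E_i$ under Lusztig's form. The form is nondegenerate, so the polynomials of weight $-\theta$ in the $E_i^*$ are exactly the operators $(\mathrm{id}\otimes\xi)\mathbf r$ with $\xi\in V_\theta^*$.

For a cominuscule vertex $r$, let $E_0^{(r)}$ be the affine operator induced by Theorem \ref{thm:exist}. It has this form, with $\xi$ the graded character of $\Delta$. In particular it is defined over $\Q(q)$.

\begin{thm}\label{thm:boson}
The nonzero affine operators that are polynomials in the $E_i^*$ are exactly the nonzero multiples of the $E_0^{(r)}$, for $r$ cominuscule.
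\end{thm}
\begin{proof}
The Serre relations are homogeneous in $E_0$, so these multiples are affine operators. Conversely, let $E_0=(\mathrm{id}\otimes\xi)\mathbf r$ be a nonzero affine operator. A word of weight $\delta$ that ends in a letter of $I$ kills $1\in V$. So \eqref{eq:pbw} and specialization show that $\xi$ is determined by the scalars $E_{j\nu_j}(1)=A_j+B_j$. They also show that $\xi$ vanishes on $E_j^2V$, because $\g_{-2\alpha_j}=0$.

For $x$ of weight $\theta-\alpha_j$, the component of $\mathbf r(E_j^2x)$ in $V_{\alpha_j}\otimes V_\theta$ is $(1+q_j^{-2})E_j\otimes E_jx$ modulo $E_j\otimes E_j^2V$. Hence
\[[2]_j(q_j^{-1}A_j+q_jB_j)=(1+q_j^{-2})(A_j+B_j),\]
which gives $B_j=0$. The degree $\mu$ of $\psi$ therefore satisfies $\mu(\theta)=-\sum_{A_j\neq0}[\theta]_j$. By Proposition \ref{prop:degree}, there is exactly one $r$ with $A_r\neq0$, and it is cominuscule. The operator $E_0^{(r)}$ also has $A_j=0$ for $j\neq r$, because all words of $\Delta$ begin with $r$. So $E_0$ is a multiple of $E_0^{(r)}$.
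\end{proof}

\subsection{A quotient of \texorpdfstring{$\He$}{H}}
Fix a cominuscule vertex $r$. Let $\He^r$ be the quotient of $\He$ by the morphisms that factor through a finite sum of objects $P_i\circ M$, with $i\in I\setminus\{r\}$ and $M\in\He$. Recall that the prefundamental representation $L^-_{r,a}$ is the simple $U_q(\bh)$-module whose highest $\ell$-weight is $(1-au)^{-1}$ at $r$ and $1$ at the other vertices \cite{HJ}. We specialize $q$ and take duals as in Section \ref{sec:loop}.

\begin{thm}
The 2-representation of Theorem \ref{thm:exist} descends to $\He^r$. It categorifies $V^r=V/\sum_{i\neq r}E_iV$, and $(V^r)^*\simeq L^-_{r,a}$ for some $a\neq0$.
\end{thm}
\begin{proof}
Let $i\neq r$, and consider the Mackey filtration of $\Res_{\bullet,\theta}(P_i\circ M)$. Its bottom layer is $P_i\circ\Res_{\bullet,\theta}M$. For $M\in\He$, its top layer is projective, and over $H_\theta$ it is generated by word spaces whose words begin with $i$. Since $\Delta1_{i*}=0$, we get $E_0(P_i\circ M)\simeq P_i\circ E_0M$. The other $E_j$ also commute with $P_i\circ-$. So all the functors and natural transformations descend to $\He^r$, and $V^r$ is a quotient module of $V$.

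By specialization, the character of $(V^r)^*$ is at most $\prod_{[\alpha]_r=1}(1-e^{-\alpha})^{-1}$. We have $A_r\neq0$, and all other $A_j$ and all $B_j$ vanish. So for the parameter $q^{-1}$, the degree of the highest $\ell$-weight of $(V^r)^*$ is the $r$-th fundamental coweight. By Theorem \ref{thm:negut}, the simple submodule generated by the highest vector has at least the character above. Hence $(V^r)^*$ is simple. Its submodules are the same for $q$ and $q^{-1}$, and for the parameter $q$, Lemma \ref{lem:AB} identifies it with $L^-_{r,a}$.

Finally, after extending scalars, $K_0(\He^r)$ is a nonzero graded quotient of the simple module $V^r$. So the two are equal.
\end{proof}

\begin{thebibliography}{BKM}

\bibitem[B]{B} J. Beck, \emph{Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. 165 (1994), 193--199.

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological properties of finite type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014), 1353--1404.

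\bibitem[HJ]{HJ} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012), 1593--1623.

\bibitem[HN]{HN} D. Hernandez and A. Negu\c{t}, \emph{Borel and shifted category $\mathcal O$}, arXiv:2603.00928.

\bibitem[JKP1]{JKP1} I.-S. Jang, J.-H. Kwon and E. Park, \emph{Unipotent quantum coordinate ring and prefundamental representations for types $A_n^{(1)}$ and $D_n^{(1)}$}, arXiv:2103.05894.

\bibitem[JKP2]{JKP2} I.-S. Jang, J.-H. Kwon and E. Park, \emph{Unipotent quantum coordinate ring and cominuscule prefundamental representations}, arXiv:2406.02870.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012), 699--742.

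\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018), 591--685.

\bibitem[KL1]{KL1} M. Khovanov and A. D. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[KL2]{KL2} M. Khovanov and A. D. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. 363 (2011), 2685--2700.

\bibitem[LV]{LV} A. D. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. 228 (2011), 803--861.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Mc]{Mc} P. J. McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. 707 (2015), 103--124.

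\bibitem[MY]{MY} E. Mukhin and C. A. S. Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. 366 (2014), 4815--4847.

\bibitem[NV]{NV} G. Naisse and P. Vaz, \emph{An approach to categorification of Verma modules}, Proc. Lond. Math. Soc. 117 (2018), 1181--1241.

\bibitem[N1]{N1} A. Negu\c{t}, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.

\bibitem[N2]{N2} A. Negu\c{t}, \emph{Characters of quantum loop algebras}, arXiv:2503.17518.

\bibitem[P]{P} T. Pinet, \emph{A functor for constructing $R$-matrices in the category $\mathcal O$ of Borel quantum loop algebras}, arXiv:2301.10686.

\bibitem[Q]{Q} S. Qunell, \emph{2-categorical affine symmetries of quantum enveloping algebras}, arXiv:2502.08039.

\bibitem[R]{R} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\end{thebibliography}

\end{document}
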